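\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\lhaf}{lhaf}

\begin{document}

\title{Engineering arbitrary continuous and discrete variable multimode states\\ by nonlocal photon subtraction at optimal photon cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many photons must be detected to herald an arbitrary multimode state of finite stellar rank from Gaussian light. We use a nonlocal photon subtractor whose heralding interferometer is also fed with weak squeezed and coherent light. For two modes, $d$ detected photons yield every state of rank $d$ with arbitrarily high fidelity, and almost every such state exactly. This covers all quantum vortex patterns of degree $d$, and no smaller number suffices. With $d+11$ photons every target is obtained exactly. For $M\geq2$ modes and rank $d\geq3$ we prove that the optimal worst-case number is $\sqrt{2D}+O(D^{1/3}\log D)$, where $D=\binom{M+d}{d}$ is the number of amplitudes of the target. The best general scheme known to us uses at least $D/(M+1)$ photons for a generic target. The heralding probabilities are nonzero, but we do not optimize them.
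\end{abstract}

\maketitle

\section{Introduction}

Gaussian states and operations are the most accessible part of continuous-variable (CV) quantum optics, but tasks such as entanglement distillation lie beyond their reach \cite{Eisert2002}. The usual remedy is to count photons in some modes of a Gaussian state and to keep the others \cite{Su2019,Walschaers2021}. The result is a polynomial in the creation operators acting on a Gaussian state. The degree $d$ of the polynomial is the stellar rank, and it bounds from below the number $K$ of photons to be detected \cite{Chabaud2020,Chabaud2022}. Finite superpositions of Fock states, which carry discrete-variable (DV) encodings, are the case in which the Gaussian state is the vacuum. For one mode the bound $K=d$ is attained \cite{Dakna1999,Fiurasek2005}, because the polynomial splits into linear factors and each photon supplies one of them.

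Quantum vortex states are a natural two-mode family of this kind \cite{Agarwal1997}. Barral, Li\~nares and Balado proposed a reconfigurable chip that heralds circular and elliptical vortices, in both the CV and DV regimes, by subtracting one delocalized photon from two squeezed vacua \cite{Barral}. Their design is related to earlier bulk experiments \cite{Ourjoumtsev2009} and extends to more modes, but all its outputs have rank one. Higher-order vortices follow from repeated subtraction \cite{Agarwal2011,Banerji2014}, and any two-mode state with a fixed photon number can also be built factor by factor \cite{Fiurasek2002,Yoshikawa2018}.

Most polynomials in two or more variables, however, do not factorize \cite{Chabaud2022,Kopylov2025}. A first universal multimode scheme was given in Ref.~\cite{Fiurasek2003}, and two-photon states are treated in Ref.~\cite{Gliniasty2024}. The most economical general method we know is the photon catalysis of Aralov {\it et al.} \cite{Aralov2026}. A polynomial of degree $d$ in $M$ variables has
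\begin{equation}
D=\binom{M+d}{d}
\end{equation}
coefficients, and for a generic target that method requires at least $D/(M+1)$ photon additions. Already for two modes this grows as $d^{2}$, far above the stellar rank.

The purpose of this article is to close that gap. We keep the sources and couplers of Ref.~\cite{Barral}, enlarge the heralding interferometer and feed its spare ports with weak Gaussian light. Every {\it pair} of detectors then carries an adjustable amplitude, and we show that essentially all of these $K^{2}/2$ amplitudes can be made to control the output independently. For two modes the cost drops to the stellar rank itself. For more modes it drops to $\sqrt{2D}$ at leading order, and no scheme based on Gaussian operations and photon counting can improve this leading term, including its constant.

In Section II we describe the device, solve the two-mode problem and compare with earlier schemes. Section III contains the lower and upper bounds for any number of modes, and Section IV our conclusions. Two appendices hold the algebraic details.

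\section{Two-mode CV \& DV states in a reconfigurable circuit}

\subsection{Device operation}

We represent the state $F(\hat a_{1}^{\dag},\dots,\hat a_{M}^{\dag})\vert0\rangle$ by its Bargmann function $F(z)$. A pure Gaussian state is $G(z)=e^{q(z)}$ with $q$ quadratic. Our targets are the states $P(z)G(z)$ with $P\neq0$ in $\mathcal P_{d}$, the $D$-dimensional space of polynomials of degree at most $d$. We keep $M$ general in this subsection.

The first stage of the device produces $M$ single-mode squeezed vacua, $\exp(\tau_{0}z^{T}z/2)$ with $0<\tau_{0}<1$. In the second, directional couplers perform $z_{m}\to Tz_{m}+Rs_{m}$, where $s_{m}$ labels the tapped mode, $T,R>0$ and $T^{2}+R^{2}=1$. These two stages are those of Ref.~\cite{Barral}, but we make no expansion in $R$.

The third stage is an interferometer with $M+K$ ports. It receives the tapped modes and $K$ ancillary modes in the Gaussian state $\exp(\xi^{T}C'\xi/2+c'^{T}\xi)$. Injecting squeezed light in this way is a multimode form of generalized photon subtraction \cite{Takase2021}. Success is heralded by one photon in each of $K$ outputs, labelled $t_{1},\dots,t_{K}$, and none in the other $M$.

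To program the device, we choose a complex symmetric $K\times K$ matrix $C$ and $K$ affine functions $L_{k}(z)=c_{k}+\ell_{k}(z)$, with linear parts $\ell_{k}(z)=\sum_{m}\Lambda_{mk}z_{m}$. For $\epsilon>0$ we set $\tau=\tau_{0}T^{2}$ and
\begin{equation}\label{settings}
\begin{split}
X=\Lambda/(\tau_{0}TR),\qquad &Y=(1-\epsilon^{2}X^{\dag}X)^{1/2},\\
Y^{T}c'=\epsilon c,\qquad &Y^{T}C'Y=\epsilon^{2}(C-\Lambda^{T}\Lambda/\tau).
\end{split}
\end{equation}
For small enough $\epsilon$ the matrix $Y$ is invertible and $\Vert C'\Vert<1$, so the ancillary state is physical. Since $\epsilon^{2}X^{\dag}X+Y^{\dag}Y=1$, there is an interferometer that, with its dark outputs projected on the vacuum, performs $s=\epsilon Xt$ and $\xi=Yt$. Substitution gives the state
\begin{equation}\label{gauss}
G(z)\exp\Big[\frac{\epsilon^{2}}{2}t^{T}Ct+\epsilon\sum_{k}t_{k}L_{k}(z)\Big],
\end{equation}
with $G=\exp(\tau z^{T}z/2)$. The detectors select the coefficient of $t_{1}\cdots t_{K}$. This coefficient is $\epsilon^{K}PG$, where
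\begin{equation}\label{lhaf}
P=\lhaf(C;L)\equiv\sum_{S\subseteq\{1,\dots,K\}}\haf(C_{S})\prod_{k\notin S}L_{k}(z).
\end{equation}
Here $\haf(C_{S})$ is the sum, over all partitions of $S$ into pairs $\{i,j\}$, of the products of the $C_{ij}$. It equals $1$ for empty $S$ and $0$ for odd $\vert S\vert$. Equation (\ref{lhaf}) is the known loop-hafnian form of Gaussian amplitudes \cite{Quesada2019}.

The heralded state does not depend on $\epsilon$. Its probability is
\begin{equation}\label{prob}
p_{s}=(1-\tau_{0}^{2})^{M/2}\,\Vert PG\Vert^{2}\,\epsilon^{2K}\,[1+O(\epsilon^{2})]>0.
\end{equation}
Each additional photon in the modes $t_{k}$ brings another factor $\epsilon$ to the amplitude, so ideal on/off detectors would cause an infidelity $O(\epsilon^{2})$.

Other envelopes $G$ are equally available, including the DV case $G=1$. For any normalizable $G$ the state (\ref{gauss}) is normalizable at small $\epsilon$, and it can be prepared directly with squeezers, an interferometer and displacements \cite{Braunstein2005}.

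Conversely, Eq.~(\ref{lhaf}) describes every scheme that counts a total of $K$ photons on a pure Gaussian state. Such a state always has the form (\ref{gauss}). Detecting $n_{j}$ photons in mode $j$ amounts, up to a constant, to replacing $t_{j}$ by a sum of $n_{j}$ new variables and selecting the coefficient of their product. An ideal photon addition or subtraction, or an injected single photon, adds one index to Eq.~(\ref{lhaf}) and is counted as one photon. Losses, Gaussian measurements and feed-forward produce mixtures of these states, as one sees by heterodyning the discarded modes and conditioning on all outcomes. A mixture cannot have a higher fidelity than all its components, so our lower bounds also cover these protocols, with $K$ the largest count in an accepted run.

We write $\kappa(P)$ for the least $K$ such that $P$ has the form (\ref{lhaf}). Constant factors are immaterial, as they can be absorbed by rescaling $t_{1}$. If $Pe^{q}=P'e^{q'}$, then $e^{q-q'}$ is rational and hence constant. Therefore $\kappa(P)$ is the least number of photons that heralds $PG$ exactly, whatever $G$ is.

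\subsection{CV vortex states of any rank}

We now take $M=2$. On states $PG$ with $G=\exp(\tau z^{T}z/2)$, the field strength $\hat{\mathcal E}_{m}=(\hat a_{m}+\hat a_{m}^{\dag})/\sqrt2$ acts on $P$ as $[(1+\tau)z_{m}+\partial_{z_{m}}]/\sqrt2$. This gives a degree-preserving bijection between the polynomials $P$ and the polynomials $p$ in the wavefunctions
\begin{equation}\label{wave}
\Psi(\mathcal E_{1},\mathcal E_{2})=p(\mathcal E_{1},\mathcal E_{2})\,
e^{-(\mathcal E_{1}^{2}+\mathcal E_{2}^{2})/(2e^{2r})},
\end{equation}
where $\tanh r=\tau$. The vortices of Ref.~\cite{Barral} have $p=\mathcal E_{1}\pm i\eta'\mathcal E_{2}$. Our first result concerns arbitrary $p$ and holds for any envelope.

{\it With $K=d$ photons, every two-mode state of rank $d$ can be heralded with fidelity arbitrarily close to one. The fidelity is exactly one for all $P$ outside a proper algebraic subset of $\mathcal P_{d}$. No state of rank $d$ is a limit of states heralded with $K<d$.}

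To prove this, consider the $N$ functions
\begin{equation}\label{lines}
L_{k}=z_{1}+kz_{2}+k^{2},\qquad k=1,\dots,N,
\end{equation}
and the products $\Pi_{i}=\prod_{k\neq i}L_{k}$ and $\Pi_{ij}=\prod_{k\neq i,j}L_{k}$. At the point $z^{(ij)}=(ij,-i-j)$ we have $L_{k}=(k-i)(k-j)$. Among the $\binom N2$ products with two factors omitted, only $\Pi_{ij}$ is nonzero there. These products are therefore independent, and their number equals $\dim\mathcal P_{N-2}$. Hence
\begin{equation}\label{basis}
\{\Pi_{ij}\}_{i<j}\ \text{is a basis of}\ \mathcal P_{N-2}.
\end{equation}
This is the interpolation basis of Chung and Yao \cite{Chung1977}.

Now set $K=N=d$ and differentiate Eq.~(\ref{lhaf}) at $C=0$, with the $L_{k}$ of Eq.~(\ref{lines}):
\begin{equation}\label{diff}
\delta P=\sum_{i<j}\delta C_{ij}\,\Pi_{ij}+\sum_{i}\delta L_{i}\,\Pi_{i}.
\end{equation}
The first sum covers $\mathcal P_{d-2}$. The leading parts $\prod_{k\neq i}(z_{1}+kz_{2})$ of the $\Pi_{i}$ form a Lagrange basis of the homogeneous polynomials of degree $d-1$. Adding constant $\delta L_{i}$ thus covers $\mathcal P_{d-1}$, and adding linear $\delta L_{i}$ covers $\mathcal P_{d}$.

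The polynomial map $(C,L)\mapsto P$ therefore has a surjective differential, and its image contains an open set. By Chevalley's theorem, the image of a complex polynomial map that contains an open set also contains the complement of a proper algebraic subset. That complement is dense, and $PG$ depends continuously on $P$. This proves the first two claims.

The last claim is the robustness of the stellar rank \cite{Chabaud2020,Chabaud2022}, whose proof is short. Convergence of states, $P_{\nu}G_{\nu}\to PG$, implies locally uniform convergence of their Bargmann functions. Restrict them to a complex line on which $P$ has degree $d$. By Hurwitz's theorem, $P_{\nu}$ eventually has at least $d$ isolated zeros on that line, counted with multiplicity. Hence $K\geq\deg P_{\nu}\geq d$.

As an application, take $p=f(\mathcal E_{1})+if(\mathcal E_{2})$, where the real polynomial $f$ of degree $d$ has $d$ distinct real roots. This is a lattice of $d^{2}$ vortices of alternating handedness, and it is reached with arbitrarily high fidelity with $d$ photons. For $f=\mathcal E^{2}-a^{2}$, the four vortices at $(\pm a,\pm a)$ are obtained exactly with
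\begin{equation}
L_{1,2}=z_{1}\pm e^{-i\pi/4}z_{2},\quad
C_{12}=\frac{(1+i)(1+\tau-2a^{2})}{(1+\tau)^{2}}.
\end{equation}

\subsection{DV states and exact generation}

For $G=1$ the same result gives arbitrary superpositions of up to $d$ photons in two modes. For instance, $\sqrt6\,(\vert3\,0\rangle+\vert0\,3\rangle)-3\mu\vert1\,1\rangle+\nu\vert0\,0\rangle$ is heralded by three photons with
\begin{equation}
L_{k}=\mu+\omega^{k}z_{1}+\omega^{2k}z_{2},\qquad C_{ij}=\frac{\nu-\mu^{3}}{3\mu},
\end{equation}
where $\omega=e^{2\pi i/3}$ and $\mu\neq0$. This follows from $L_{1}L_{2}L_{3}=z_{1}^{3}+z_{2}^{3}-3\mu z_{1}z_{2}+\mu^{3}$ and $\sum_{k}L_{k}=3\mu$.

Some targets are reached with $d$ photons only as a limit. Making them exact costs a bounded number of extra photons, for any envelope.

{\it Every two-mode state of rank $d$ can be heralded exactly with $d+11$ photons. For each $d\geq2$, some require at least $d+2$.}

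For the second claim take $P=z_{1}^{d}+z_{2}$. If $K=d$, the terms of degree $d$ in Eq.~(\ref{lhaf}) give $\prod_{k}\ell_{k}=z_{1}^{d}$. If $K=d+1$, the terms of degree $d+1$ force one linear part to vanish, say $\ell_{1}=0$, and those of degree $d$ give $c_{1}\prod_{k>1}\ell_{k}=z_{1}^{d}$. In both cases every $\ell_{k}$ is a multiple of $z_{1}$, so the output cannot depend on $z_{2}$.

For the first claim we need rules for combining circuits. An affine substitution of variables clearly does not increase $\kappa$. In Appendix A we prove, for any number of variables,
\begin{subequations}
\begin{align}
\kappa\big(W(z,\partial_{u})Q(z,u)\vert_{u=0}\big)&\leq\kappa(W)+\kappa(Q),\label{contract}\\
\kappa\Big(\sum_{m}\prod_{a=1}^{n_{m}}x_{ma}\Big)&\leq5\sum_{m}n_{m},\label{sums}\\
\kappa(y_{5}+y_{3}y_{4}-y_{1}y_{2})&\leq9,\label{nine}
\end{align}
\end{subequations}
where the $x_{ma}$ are affine functions and $n_{m}\geq1$. With no variables $u$, Eq.~(\ref{contract}) applies to ordinary products.

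The idea is to remove the term $S=\emptyset$ from Eq.~(\ref{lhaf}), so that the output starts at first order in the pair amplitudes. Take any $N$ affine functions $L_{k}=c_{k}+\ell_{k}$ and a symmetric $N\times N$ matrix $\Gamma$ with zero diagonal, and define
\begin{equation}\label{WQ}
\begin{split}
Q(z,u)&=\lhaf\big(\Gamma;L_{k}(z)+c_{k}u_{0}+\ell_{k}(u)\big),\\
W(z,u)&=N-u_{0}-\sum_{m\geq1}z_{m}u_{m}.
\end{split}
\end{equation}
The operator $\partial_{u_{0}}+\sum_{m}z_{m}\partial_{u_{m}}$ turns the $k$th argument of $Q$ into $L_{k}(z)$. At $u=0$ it therefore multiplies the term labelled by $S$ by its number of factors, $N-\vert S\vert$. The polynomial in Eq.~(\ref{contract}) becomes
\begin{equation}\label{euler}
\begin{split}
E_{\Gamma}&=\sum_{S}\vert S\vert\haf(\Gamma_{S})\prod_{k\notin S}L_{k}\\
&=2\sum_{i<j}\Gamma_{ij}\Pi_{ij}+O(\Gamma^{2}).
\end{split}
\end{equation}

We choose $N=d+2$ and the functions (\ref{lines}). Then $E_{\Gamma}\in\mathcal P_{d}$ for every $\Gamma$, and $E_{0}=0$. By Eq.~(\ref{basis}) the differential at $\Gamma=0$ is invertible, so by the inverse function theorem the $E_{\Gamma}$ fill a neighborhood of zero in $\mathcal P_{d}$. For any target $P$ and small $\lambda\neq0$ there is thus an exact solution of $E_{\Gamma}=\lambda P$, namely
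\begin{equation}
\Gamma_{ij}=\frac{\lambda\,P(z^{(ij)})}{2\,\Pi_{ij}(z^{(ij)})}+O(\lambda^{2}).
\end{equation}
For two modes Eq.~(\ref{nine}) gives $\kappa(W)\leq9$. Hence $\kappa(P)\leq N+9=d+11$.

\subsection{Discussion}

The squeezed ancillas are essential for these counts. With only vacuum or coherent light in the spare ports, Eq.~(\ref{settings}) fixes $C=\Lambda^{T}\Lambda/\tau$. For a given envelope only $K(M+1)$ parameters remain, and exact generation of a generic target needs $K\geq D/(M+1)$.

Photon catalysis meets the same obstacle. In Ref.~\cite{Aralov2026} the homogenized target is written as an elementary symmetric polynomial in $N_{a}$ linear forms. It is then prepared with $N_{a}$ photon additions and the detection of $N_{a}-d$ photons in one mode. The forms contain $N_{a}(M+1)$ parameters, so a generic target costs at least
\begin{equation}\label{catalysis}
\frac{2D}{M+1}-d
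\end{equation}
photons in our count. For two modes this is $(d^{2}+2)/3$, while the explicit construction of that work, based on the Waring decomposition, uses about $d^{3}/3$. For a generic two-mode state of rank $10$ these numbers are $34$ and $430$, against $10$ here. The optimality statement of Ref.~\cite{Aralov2026} concerns photon additions with a single counted mode, and is not contradicted.

That the number of Gaussian parameters grows quadratically with the number of detectors was pointed out by Su, Myers and Sabapathy \cite{Su2019}, who used it to conjecture a bound on the number of independent output coefficients. Local controllability of heralded linear optics is studied in Ref.~\cite{Francalanci2026}. Parameter counting alone gives only a necessary condition. What we add is that the pair amplitudes suffice, for every rank and every target.

Our results concern photon counts, with ideal components. The count sets the order of the coincidence to be recorded and the exponent in Eq.~(\ref{prob}). It does not fix the prefactor, which may be very small, and we do not claim a higher rate for every target. Once $C$ and $L$ are known, $\epsilon$ can be replaced by one damping parameter per detector \cite{Hanamura2025,Fiurasek2026}, and these can be optimized efficiently \cite{Kuchar2026}.

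\section{Multimode states and photon cost}

Let $K_{\rm ex}(M,d)$ be the least number of photons that suffices to herald every $M$-mode state of rank at most $d$ exactly. Let $K_{\rm ap}(M,d)$ be the corresponding number when arbitrarily high fidelity is enough. Let $N$ be the least integer with $\binom N2\geq D$, so that $N<\sqrt{2D}+2$, and put $n=4\lceil\log_{2}N\rceil$. Our main multimode result is the following.

{\it For all $M,d\geq1$,}
\begin{equation}\label{main}
\begin{split}
\sqrt{2D}-M-\tfrac32&\leq K_{\rm ap}\leq K_{\rm ex}\\
&\leq N+5(n+1)(dM+2d+4).
\end{split}
\end{equation}
{\it Moreover, uniformly for $M\geq2$ and $d\geq3$,}
\begin{equation}\label{law}
K_{\rm ap},\ K_{\rm ex}=\sqrt{2D}+O(D^{1/3}\log D).
\end{equation}

We begin with the lower bound, a parameter count in the spirit of Ref.~\cite{Su2019} that must allow the approximating states to have other envelopes. Fix the target envelope $G$. A state heralded by $K$ photons and divided by $G$ has the form $\lambda\lhaf(C;L)\,e^{q}$, with $q$ quadratic and $q(0)=0$. Smaller counts are included by adding uncoupled indices with $L_{k}=1$.

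Let $V\subseteq\mathcal P_{d}$ be the smallest algebraic set containing the Taylor polynomials of order $d$ of all these functions. Their coefficients are polynomials in the parameters. On the dense set where all $c_{k}\neq0$, we can rescale the $t_{k}$ to make $c_{k}=1$. Counting $\lambda$, the off-diagonal part of $C$, $\Lambda$ and $q$, we find
\begin{equation}
\begin{split}
\dim V&\leq1+\binom K2+KM+\frac{M(M+3)}2\\
&<\frac12\Big(K+M+\frac32\Big)^{2}.
\end{split}
\end{equation}
Convergence of states implies convergence of Taylor coefficients, and $V$ is closed. Hence $PG$ can be approached only if $P\in V$. When $K<\sqrt{2D}-M-3/2$ we have $\dim V<D$, and almost every target is out of reach.

For the upper bound we cannot use Eq.~(\ref{euler}) directly on the signal modes, because $E_{\Gamma}$ may have degree $N-2$, far above $d$. We use it instead as a register in $n$ auxiliary variables $w$, and add a decoder that maps the register onto $\mathcal P_{d}$. The register will account for the term $\sqrt{2D}$, and the decoder for the correction. The auxiliary variables only serve to compute the final $C$ and $L$, and need no optical modes of their own.

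For a subset $\beta\subseteq\{1,\dots,n\}$, write $w^{\beta}=\prod_{a\in\beta}w_{a}$ and $J(\beta)=\sum_{a\in\beta}2^{a-1}$. To a polynomial $F(w)$ we associate the one-variable polynomial
\begin{equation}
\widetilde F(x)=\sum_{\beta}F_{\beta}\,x^{J(\beta)},
\end{equation}
where $F_{\beta}$ is the coefficient of $w^{\beta}$ in $F$. In Appendix B we give $N$ affine functions $L_{k}(w)$ for which the $\binom N2$ polynomials $\widetilde\Pi_{ij}$ are linearly independent. The register is the corresponding $E_{\Gamma}(w)$. The polynomial $W$ of Eq.~(\ref{WQ}) is now a sum of products with $2n+1$ affine factors in total, so
\begin{equation}\label{costE}
\kappa(E_{\Gamma})\leq N+5(2n+1).
\end{equation}

To define the decoder, set $z_{0}=1$ and $I_{m}=(d+1)^{m}$ for $m=0,\dots,M$. With a complex number $\theta\neq0$ to be chosen below, let
\begin{equation}\label{H}
H(z,w)=\sum_{\beta}w^{\beta}\Big(\sum_{m=0}^{M}\theta^{I_{m}J(\beta)}z_{m}\Big)^{d}.
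\end{equation}
Although this sum has $2^{n}$ terms, it costs few photons. Put $y_{ma}=\theta^{I_{m}2^{a-1}}$, introduce $dn$ variables $v_{ha}$, and consider
\begin{equation}
\begin{split}
H_{1}(w,v)&=\prod_{a=1}^{n}\Big[1+w_{a}\prod_{h=1}^{d}(1+v_{ha})\Big],\\
H_{2}(z,v)&=\prod_{h=1}^{d}\sum_{m=0}^{M}z_{m}\prod_{a=1}^{n}\big[1+(y_{ma}-1)v_{ha}\big].
\end{split}
\end{equation}
The coefficient of $w^{\beta}$ in $H_{1}(w,\partial_{v})$ is $\prod_{a\in\beta}\prod_{h}(1+\partial_{v_{ha}})$. At $v=0$ this operator replaces each bracket of $H_{2}$ by $y_{ma}$ if $a\in\beta$, and by $1$ otherwise. Since $\prod_{a\in\beta}y_{ma}=\theta^{I_{m}J(\beta)}$, we obtain $H=H_{1}(w,\partial_{v})H_{2}(z,v)\vert_{v=0}$. Applying Eq.~(\ref{sums}) to the $n$ factors of $H_{1}$ and the $d$ factors of $H_{2}$, and then Eq.~(\ref{contract}), gives
\begin{equation}\label{costH}
\kappa(H)\leq5n(d+2)+5d(M+1)(n+1).
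\end{equation}

The output of the whole circuit is
\begin{equation}\label{Phi}
\begin{split}
\Phi_{\Gamma}(z)&=H(z,\partial_{w})E_{\Gamma}(w)\vert_{w=0}\\
&=\sum_{\alpha}\frac{d!}{\alpha_{0}!\cdots\alpha_{M}!}\,\widetilde E_{\Gamma}\big(\theta^{I(\alpha)}\big)\,z_{1}^{\alpha_{1}}\cdots z_{M}^{\alpha_{M}}.
\end{split}
\end{equation}
The sum runs over the $D$ tuples of nonnegative integers with $\alpha_{0}+\dots+\alpha_{M}=d$, and $I(\alpha)=\sum_{m}\alpha_{m}I_{m}$. The integers $I(\alpha)$ are positive and distinct, because the $\alpha_{m}$ are their digits in base $d+1$.

Thus $\Phi_{\Gamma}\in\mathcal P_{d}$ for every $\Gamma$, and $\Phi_{0}=0$. By Eq.~(\ref{euler}), the first-order part of $\widetilde E_{\Gamma}$ ranges over the span of the $\widetilde\Pi_{ij}$, which has dimension at least $D$. We show in Appendix B that, for all but finitely many $\theta$, evaluation at the $D$ points $\theta^{I(\alpha)}$ maps this span onto $\mathbb C^{D}$. We fix such a $\theta$.

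The differential of $\Gamma\mapsto\Phi_{\Gamma}$ at zero is then surjective, so the image of this map contains a neighborhood of zero in $\mathcal P_{d}$. Every target therefore satisfies $\lambda P=\Phi_{\Gamma}$ exactly, for some $\lambda\neq0$ and some $\Gamma$. By Eq.~(\ref{contract}), $\kappa(P)$ is at most the sum of the bounds (\ref{costE}) and (\ref{costH}). This completes the proof of Eq.~(\ref{main}).

It remains to deduce Eq.~(\ref{law}). For $M=2$ it follows from Section II, since $d+1<\sqrt{2D}<d+2$. For $M,d\geq3$ we have $n=O(\log D)$, and it suffices to show that $(dM)^{3}\leq750D$. This inequality is symmetric in $d$ and $M$, so let $d\leq M$. If $d\leq5$, then $D\geq\binom{M+3}{3}\geq M^{3}/6\geq(dM)^{3}/750$. If $d\geq6$, then $D\geq\binom{M+6}{6}\geq M^{6}/720\geq(dM)^{3}/720$.

Compared with Eq.~(\ref{catalysis}), the order of growth falls from $d^{M}$ to $d^{M/2}$ at fixed $M\geq2$, and from $M^{d-1}$ to $M^{d/2}$ at fixed $d\geq3$. The decoder has large constants, so beyond two modes the gain appears only for large targets. For $M=d=10$ we have $D=184\,756$, $N=609$ and $n=40$. Equation (\ref{main}) then gives at most $26\,029$ photons, against at least $33\,582$ from Eq.~(\ref{catalysis}). A square-root law is also known, up to polynomial factors, for the number of multiplications needed to compute a polynomial \cite{Lovett2011}.

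The same proof applies to the states of $k$ dual-rail qubits, which form a space of dimension $D=2^{k}$ with $M=2k$ and $d=k$. In the $h$th factor of $H_{2}$ we sum only over the two rails $z_{h0}$ and $z_{h1}$ of qubit $h$, with exponents $1$ and $1+2^{h-1}$ in place of the $I_{m}$. The $2^{k}$ monomials again receive distinct positive integers $I(\alpha)$, and the decoder costs $O(k^{2})$ photons. The lower bound holds because $V$ must contain the whole target space. Heralding an arbitrary $k$-qubit state thus takes $2^{(k+1)/2}+O(k^{2})$ photons in the worst case.

\section{Conclusions}

We have shown that nonlocal photon subtraction, assisted by weak Gaussian ancillas, reaches far beyond the rank-one vortices for which it was proposed. For two modes, the number of photons needed to approach any CV or DV state of finite rank equals its stellar rank, and eleven more always give the state exactly. For $M\geq2$ modes and rank $d\geq3$, the worst-case number is $\sqrt{2D}$ at leading order, both for exact generation and for arbitrarily high fidelity. Three questions remain open: the exact two-mode worst case, which lies between $d+2$ and $d+11$ for $d\geq2$; the true size of the correction in Eq.~(\ref{law}); and the best heralding probability at these photon counts.

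\section*{Appendix A}

Here we prove the composition rules. Let $[t]$ denote the coefficient of the product of all the variables $t_{k}$. Representations of $Q$ and $W$ of the form (\ref{lhaf}) read
\begin{equation}
\begin{split}
Q&=[t]\,e^{t^{T}Ct/2+\sum_{i}t_{i}(L_{i}(z)+g_{i}^{T}u)},\\
W&=[t']\,e^{t'^{T}C't'/2+\sum_{j}t'_{j}(L'_{j}(z)+g_{j}'^{T}u)},
\end{split}
\end{equation}
with constant vectors $g_{i}$ and $g'_{j}$. When $u$ is replaced by $\partial_{u}$ in the second exponential, it shifts $u$ by $\sum_{j}t'_{j}g'_{j}$ in the first. At $u=0$ we are left with a loop hafnian on the union of the two index sets. Its affine functions are $L_{i}$ and $L'_{j}$, its diagonal blocks are $C$ and $C'$, and its remaining entries are the constants $g_{i}^{T}g'_{j}$. This proves Eq.~(\ref{contract}).

For Eq.~(\ref{sums}) we use a path construction of the type introduced by Valiant \cite{Valiant1979}. Join two vertices $o$ and $o'$ by one path for each $m$. Give its $2n_{m}-1$ edges the weights $x_{m1},1,x_{m2},1,\dots,x_{mn_{m}}$. In a perfect matching, the edge that covers $o$ selects one path and forces all its $x$ edges. Every other path must use its unit edges. Hence
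\begin{equation}\label{paths}
\sum_{m}\prod_{a}x_{ma}=[t]\prod_{e=\{i,j\}}(1+x_{e}t_{i}t_{j}),
\end{equation}
where $x_{e}$ is the weight of edge $e$.

Equation (\ref{lhaf}) allows only constant pair amplitudes, so the $x$ edges must be simulated. Take three new indices with affine functions $\sigma+1$, $\sigma-1$ and $x/2$, and with $C_{12}=1$, $C_{13}=-1/2$ and $C_{23}=1/2$. Their loop hafnian is
\begin{equation}
\frac x2(\sigma^{2}-1)+\frac x2-\frac{\sigma-1}2+\frac{\sigma+1}2=1+\frac{x\sigma^{2}}2.
\end{equation}
Setting $\sigma=t_{i}+t_{j}$ amounts to coupling the first two new indices to $i$ and $j$ with unit amplitudes. The result is $1+xt_{i}t_{j}$, up to terms in $t_{i}^{2}$ and $t_{j}^{2}$ that do not contribute to Eq.~(\ref{paths}). The total number of indices is $2+\sum_{m}(2n_{m}-2)+3\sum_{m}n_{m}\leq5\sum_{m}n_{m}$.

For Eq.~(\ref{nine}), put $A=u_{1}+u_{2}$ and $B=u_{3}+u_{4}$, and take $Q=\prod_{j=1}^{5}(y_{j}+u_{j})$ and
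\begin{equation}
W=(A+B)(A-B)\big[(B+u_{5}-1)(B-u_{5}+1)+1\big].
\end{equation}
The square bracket is a loop hafnian with two indices, so $\kappa(W)\leq4$, while $\kappa(Q)\leq5$. Only the multilinear part of $W$ acts on $Q$, and it equals $4(u_{1}u_{2}u_{3}u_{4}+u_{1}u_{2}u_{5}-u_{3}u_{4}u_{5})$. Therefore $W(\partial_{u})Q\vert_{u=0}=4(y_{5}+y_{3}y_{4}-y_{1}y_{2})$, and Eq.~(\ref{contract}) gives the bound.

\section*{Appendix B}

Here we prove the two facts of linear algebra used in Section III. The first relies on $N$ subsets $A_{k}\subseteq\{1,\dots,n\}$ whose unions $A_{i}\cup A_{j}$, $i<j$, are all different. We recall a classical construction \cite{Lindstrom1969,Frankl1984}.

Let $b=\lceil\log_{2}N\rceil$ and take distinct elements $\zeta_{1},\dots,\zeta_{N}$ of the field with $2^{b}$ elements. Write $(\zeta_{k},\zeta_{k}^{3})$ as a string of $2b$ bits. Let $A_{k}$ consist of its $2b$ pairs (position, value), out of the $n=4b$ possible ones. The union $A_{i}\cup A_{j}$ shows where two strings differ, so it determines $\zeta_{i}+\zeta_{j}\neq0$ and
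\begin{equation}
\zeta_{i}^{3}+\zeta_{j}^{3}=(\zeta_{i}+\zeta_{j})^{3}+\zeta_{i}\zeta_{j}(\zeta_{i}+\zeta_{j}).
\end{equation}
It thus determines the sum and the product of $\zeta_{i}$ and $\zeta_{j}$, and hence the pair $\{i,j\}$.

Now set $L_{k}(w)=1-\sum_{a\in A_{k}}w_{a}$ and work modulo all the $w_{a}^{2}$. Since $J$ is injective, independence of the $\Pi_{ij}$ in this ring is the same as independence of the $\widetilde\Pi_{ij}$. Each $L_{k}$ is invertible in the ring, with
\begin{equation}
L_{k}^{-1}=\sum_{\beta\subseteq A_{k}}\vert\beta\vert!\,w^{\beta}.
\end{equation}
As $\Pi_{ij}=L_{i}^{-1}L_{j}^{-1}\prod_{k}L_{k}$, it suffices to treat the products $L_{i}^{-1}L_{j}^{-1}$. The coefficient of $w^{\beta}$ in such a product is positive if $\beta\subseteq A_{i}\cup A_{j}$ and zero otherwise. In a nontrivial linear combination, choose among the pairs present one whose union $\beta$ has the largest size. No other pair present has a union containing $\beta$, so the coefficient of $w^{\beta}$ cannot cancel. This proves independence.

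The second fact is a version of the rank-extractor argument of Gabizon and Raz \cite{Gabizon2008}. By Gaussian elimination, a space of one-variable polynomials of dimension at least $D$ contains monic polynomials $f_{1},\dots,f_{D}$ of degrees $e_{1}<\dots<e_{D}$. Order the integers $I(\alpha)$ as $0<i_{1}<\dots<i_{D}$, and consider
\begin{equation}
\Delta(\theta)=\det\big[f_{k}(\theta^{i_{l}})\big]_{k,l=1}^{D}.
\end{equation}
The term of the determinant labelled by a permutation $\pi$ has degree $\sum_{k}e_{k}i_{\pi(k)}$ in $\theta$. By the strict rearrangement inequality, only the identity attains the largest degree. Hence $\Delta$ is a nonzero polynomial. Whenever $\theta$ is not one of its roots, evaluation at the points $\theta^{i_{l}}$ maps the space onto $\mathbb C^{D}$.

\end{document}
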